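\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Edge rings determined by top Betti numbers]{Edge rings whose Betti numbers are top Betti numbers of induced subgraphs}
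\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Lu proved that every multigraded Betti number of the edge ring of a two-ear graph, or of a compact graph of type 1 or 2, is a top Betti number of an induced subgraph. They asked which graphs with the odd cycle condition behave in this way. We answer the question for all simple graphs: the property is equivalent to the absence of two explicit configurations, only one of which can occur under the odd cycle condition. For every graph with the property we construct the minimal free resolution of the edge ring. The ring is Cohen--Macaulay, its multigraded Betti numbers are $0$ or $1$, and its total Betti numbers are given by a M\"obius function.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$ and a finite simple graph $G$ with vertex set $V$ and edge set $E$. The monomials $X_uX_v$ with $uv\in E$ generate a subalgebra $\KK[G]$ of $\KK[X_v\mid v\in V]$, called the \emph{edge ring} of $G$. We write $\KK[G]=S/I_G$, where $S=\KK[t_e\mid e\in E]$ and $I_G$ is the \emph{toric ideal} of $G$. Let $A$ be the vertex-edge incidence matrix of $G$. Giving $t^b$ the degree $Ab$ makes $\KK[G]$ a $\ZZ^V$-graded $S$-module, with multigraded Betti numbers $\beta_{i,h}(\KK[G])$.

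Explicit values of these numbers are scarce. The graded Betti numbers of $\mathbf K_{2,d}$ and of some related graphs appear in \cite{BOV,GHK}. Wang and Lu found the multigraded Betti numbers of two-ear graphs and compact graphs in \cite{WL1}, and those of multi-path graphs in \cite{WL2}. All these graphs satisfy the \emph{odd cycle condition}: any two vertex-disjoint odd cycles are joined by an edge. This condition makes $\KK[G]$ normal \cite{OH,SVV}. For normal toric rings in general, the Betti numbers can be expressed as compactly supported cohomology of half-open polytopes \cite{FS,BCSY}, but that expression does not say which of them vanish.

The method of Wang and Lu rests on the fact that $\beta_{i,h}(\KK[G])$ depends only on the induced subgraph $G[\supp(h)]$. Let us call $G$ \emph{top-determined} if
\begin{equation}\label{td}
\beta_{i,h}(\KK[G])\neq0\quad\Longrightarrow\quad \pdim\KK[G[\supp(h)]]=i
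\end{equation}
for all $i$ and $h$, that is, if every nonzero Betti number is a top Betti number of an induced subgraph. Wang and Lu showed that two-ear graphs, multi-path graphs and compact graphs of type 1 or 2 are top-determined, while compact graphs of type 3 are not. In \cite[Section 1]{WL1} they asked which graphs with the odd cycle condition are top-determined.

We answer this question without assuming the odd cycle condition. Call a vertex \emph{thin} if deleting it lowers the height of $I_G$ by exactly one. A \emph{barrier} is a nonempty set of edges consisting either of all edges at one vertex, or of all edges that meet the neighborhood of an independent set $T$ and miss $T$. Each circuit of $I_G$ is an even closed walk with alternating signs. A barrier is \emph{covered} if it lies in the union of the positive parts of some circuits whose signs never conflict at a thin vertex. Finally, a \emph{dumbbell} consists of two disjoint odd cycles and a path joining them. An induced dumbbell is \emph{exposed} if some edge of the path lies on a cycle of $G$ and has an end that is a thin inner vertex of the path. Our main result, Theorem~\ref{main}, is the following.

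\begin{quote}
\emph{A simple graph is top-determined if and only if it has no covered barrier and no exposed dumbbell.}
\end{quote}

Under the odd cycle condition there are no exposed dumbbells, and we show that it is then enough to test \eqref{td} for the single value $i=\pdim\KK[G]-1$. Thus the phenomenon found in \cite{WL1} for compact graphs of type 3, a second-top Betti number that is not a top Betti number of any induced subgraph, accounts for every failure in this class. For bipartite graphs the criterion can be stated without signs (Corollary~\ref{bip}).

We also determine the minimal free resolution and all multigraded Betti numbers of every top-determined graph (Theorem~\ref{betti}). The resolution is cellular in the sense of \cite{BS}, and is supported on a periodic hyperplane arrangement defined by the thin vertices. The model for it is the resolution of unimodular Lawrence ideals by Bayer, Popescu and Sturmfels \cite{BPS}. In their setting every variable defines a hyperplane of the arrangement, and exactness follows from convexity. Here many variables may define no such hyperplane, and convexity is lost. We prove exactness of the dual complex instead, using the Knaster--Kuratowski--Mazurkiewicz lemma. The top-determined families of \cite{WL1,WL2} all have at most one variable of this exceptional kind. We do not compute the Betti numbers of graphs that are not top-determined; for compact graphs of type 3 they are given in \cite{WL1}.

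Section 2 collects background, and Section 3 translates the two configurations into properties of the arrangement. The resolution is constructed in Section 4. Section 5 contains the characterization, and Section 6 the formulas for the Betti numbers, an application to initial ideals, and examples.

\section{Preliminaries}

Vectors are compared componentwise, $\chi_J$ is the characteristic vector of a set $J$, and $\one=\chi_E$. Homology has coefficients in $\KK$. The empty graph counts as an induced subgraph, with edge ring $\KK$. We write $G\setminus W$ for the deletion of a set of vertices and $G-D$ for the deletion of a set of edges.

\subsection{Betti numbers}
Let $M$ be a finitely generated $S$-submodule of the group algebra $\KK[\ZZ A]$ that is spanned by monomials. For $c\in\ZZ^E$, the Koszul complex gives
\begin{equation}\label{koszul}
\beta_{i,Ac}(M)=\dim_\KK\widetilde H_{i-1}(\Gamma_c(M)),\qquad
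\Gamma_c(M)=\{\sigma\subseteq E\mid X^{A(c-\chi_\sigma)}\in M\};
\end{equation}
see \cite[Theorem 9.2]{MS} and \cite[Section 6.2]{WL1}. We use two further known facts.

\begin{Lemma}[{\cite[Corollary 2.5]{OHH}}]\label{induced}
If $H$ is an induced subgraph of $G$ and $\supp(h)\subseteq V(H)$, then $\beta_{i,h}(\KK[H])=\beta_{i,h}(\KK[G])$ for all $i$.
\end{Lemma}

The \emph{edge cone} is the cone spanned by the columns of $A$. For a facet $\Phi$ of it, let $A_\Phi$ be the set of columns lying on $\Phi$. The next lemma is graded local duality combined with Ishida's description of the top local cohomology; see \cite[Section 6.2]{BH} or \cite[Chapter 13]{MS}. It does not require normality.

\begin{Lemma}\label{canonical}
Suppose that $\KK[G]$ is Cohen--Macaulay of projective dimension $p$. Its canonical module $\omega$ is the span of those $X^a$, $a\in\ZZ A$, such that $-a\notin\NN A+\ZZ A_\Phi$ for every facet $\Phi$. Moreover, $\beta_{p-i,h}(\KK[G])=\beta_{i,A\one-h}(\omega)$.
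\end{Lemma}

\subsection{Simple graphs and circuits}
Let $L=\{z\in\ZZ^E\mid Az=0\}$ and let $\RR L$ be its real span. For $z\in\RR L$ put $z^+=\{e\in E\mid z_e>0\}$. For a subgraph $H$, let $L_H$ consist of the vectors of $L$ supported on $E(H)$. Its rank is the height of $I_H$, namely
\[
\nu(H)=|E(H)|-|V(H)|+c_0(H),
\]
where $c_0(H)$ counts the bipartite components. Hence $\pdim\KK[H]\ge\nu(H)$, with equality exactly when $\KK[H]$ is Cohen--Macaulay.

A \emph{circuit} is a primitive nonzero vector of $L$ with minimal support. A \emph{dumbbell} is a graph formed by two vertex-disjoint odd cycles and a path, the \emph{handle}, which joins them and meets them only in its ends. The support of a circuit is an even cycle, two odd cycles with one common vertex, or a dumbbell. Its entries are $\pm1$ on the cycles and $\pm2$ on the handle, with signs alternating along the corresponding closed walk \cite[Chapter 10]{V}. As in any rational subspace, each $z\in\RR L$ is a positive combination of circuits \emph{conformal} to $z$, meaning that each nonzero entry of these circuits has the sign of the corresponding entry of $z$.

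\section{Thin vertices and barriers}

\begin{Definition}
A \emph{barrier} of $G$ is a nonempty set of edges of one of the following forms: the set of edges at a vertex; or, for an independent set $T$ with neighborhood $N_G(T)$, the set of edges that meet $N_G(T)$ and do not meet $T$.
\end{Definition}

A \emph{positive relation} is a nonzero vector $\lambda\in\RR_{\ge0}^E$ orthogonal to $L$. The following is a form of the usual description of the edge cone by inequalities \cite[Section 10.7]{V}.

\begin{Lemma}\label{barrier}
The supports of the positive relations are the nonempty unions of barriers. For $Z\subseteq E$ the following are equivalent:
\begin{enumerate}
\item $Z$ contains no barrier;
\item $Z\subseteq z^+$ for some $z\in\RR L$;
\item no facet of the edge cone contains all columns indexed by $E\setminus Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The vectors orthogonal to $L$ are given by $\lambda_{uv}=\pi(u)+\pi(v)$ with $\pi\in\RR^V$. The functions $\pi=\chi_{\{v\}}$ and $\pi=\chi_{N_G(T)}-\chi_T$, with $T$ independent, give nonnegative vectors whose nonempty supports are the barriers. Conversely, suppose that $\pi$ gives a nonnegative vector. For $r>0$ put $T_r=\{\pi\le-r\}$ and $T'_r=\{\pi\ge r\}$. Then $T_r$ is independent, $N_G(T_r)\subseteq T_r'$, and $\pi=\int_0^\infty(\chi_{T_r'}-\chi_{T_r})\,dr$. So $\pi$ is a nonnegative combination of functions of the two kinds, which proves the first assertion.

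Thus (1) says that no positive relation is supported in $Z$. This is equivalent to (2) by Gordan's theorem. It is equivalent to (3) because the zero sets of positive relations are the sets of columns on proper faces.
\end{proof}

\begin{Definition}
A vertex $v$ is \emph{thin} if $\nu(G\setminus v)=\nu(G)-1$. Two circuits $z,z'$ are \emph{compatible} if $z_ez'_e\ge0$ for every edge $e$ with a thin end. A barrier is \emph{covered} if it is contained in $z_1^+\cup\dots\cup z_k^+$ for some pairwise compatible circuits $z_1,\dots,z_k$.

An \emph{exposed dumbbell} is an induced dumbbell of $G$ whose handle has an inner vertex $v$ and an edge $e$ at $v$ such that $v$ is thin in $G$ and $e$ lies on a cycle of $G$.
\end{Definition}

For a thin vertex $v$, choose a surjection $\ell_v\colon L\to\ZZ$ with kernel $L_{G\setminus v}$. There are integers $a_e$, indexed by the edges at $v$ and not all zero, such that
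\begin{equation}\label{ae}
z_e=a_e\,\ell_v(z)\quad\text{for all }z\in L,\qquad \sum_{e\ni v}a_e=0.
\end{equation}
Let $\cL$ be the set of all forms $\pm\ell_v$, extended to $\RR L$.

Consider the hyperplanes $\{\ell=0\}$ with $\ell\in\cL$. Their intersections, including $\RR L$ itself, are called \emph{flats}. The relatively open faces of this arrangement are called \emph{cones}, and the open ones \emph{chambers}. The relatively open faces of the periodic arrangement $\{\ell=k\}$, where $\ell\in\cL$ and $k\in\ZZ$, are called \emph{cells}. For a cone $C$ put
\[
Z(C)=\bigcup_{z\in C}z^+,\qquad Z_0(C)=\bigcap_{z\in C}z^+ .
\]
Three properties of $\cL$ will matter.
\begin{itemize}
\item[(A1)] For each $\ell\in\cL$, some coordinate $z\mapsto z_e$ is a positive multiple of $\ell$.
\item[(A2)] Each cone $C$ contains a point $z$ with $z^+=Z(C)$.
\item[(A3)] $\cL$ spans the dual space of $\RR L$, and every $0$-dimensional cell is a point of $L$.
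\end{itemize}
Property (A1) always holds, by \eqref{ae}. It implies that a point of the span of $C$ which is positive on $Z(C)$ belongs to $C$.

\begin{Lemma}\label{A2}
The following are equivalent:
\begin{enumerate}
\item $G$ has no covered barrier;
\item for every chamber $C$, the set $Z(C)$ contains no barrier;
\item $\cL$ satisfies {\rm(A2)}.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{ae}, circuits are pairwise compatible exactly when they lie in the closure of a common chamber. For a chamber $C$, the set $Z(C)$ is the union of $z^+$ over the circuits $z\in\overline C$, since a circuit conformal to a point of $C$ lies in $\overline C$. Hence (1) and (2) are equivalent. Lemma~\ref{barrier} shows that (3) implies (2).

Assume (2), and suppose that (A2) fails for a cone $C$ with span $F$. No point of $F$ is positive on $Z(C)$. By Gordan's theorem there is a form $f(z)=\sum_{e\in Z(C)}\lambda_ez_e$ vanishing on $F$, where the $\lambda_e$ are nonnegative and not all zero. Since $\cL=-\cL$, we can write $-f=\sum_j\mu_j\ell_j$ on $\RR L$, with $\mu_j>0$ and with linearly independent $\ell_j\in\cL$ vanishing on $F$. The sum may be empty. By independence, there is a chamber $C'$ with $C\subseteq\overline{C'}$ on which all $\ell_j$ are positive. By (2) and Lemma~\ref{barrier}, some $z\in C'$ is positive on $Z(C')\supseteq Z(C)$. Then $f(z)>0$ and $-f(z)\ge0$, a contradiction.
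\end{proof}

\begin{Lemma}\label{flats}
Suppose that $G$ has no covered barrier. Then $\RR L_{G-D}$ is a flat for every barrier $D$, and the flats are exactly the spaces $\RR L_H$ with $H$ an induced subgraph.
\end{Lemma}

\begin{proof}
Let $\lambda$ be a positive relation with support $D$, and let $F$ be the smallest flat containing $\RR L_{G-D}$. A general point of $\RR L_{G-D}$ lies in a cone $C$ that is open in $F$. The coordinates indexed by $D$ vanish at this point. So each of them either vanishes on $F$ or has its index in $Z(C)$. The point $z\in C$ given by (A2) satisfies $\lambda\cdot z=0$, which rules out the second case. Hence $F=\RR L_{G-D}$.

It follows that each $\RR L_{G\setminus v}$ is a flat, and by taking intersections so is each $\RR L_H$. Conversely, every flat equals $\RR L_{G\setminus W}$ for a set $W$ of thin vertices.
\end{proof}

An \emph{atom} is a generator of $L\cap F$, where $F$ is a one-dimensional flat.

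\begin{Lemma}\label{A3}
Suppose that $G$ has no covered barrier.
\begin{enumerate}
\item An edge $e$ on the handle of a dumbbell in $G$ lies on a cycle of $G$ if and only if $z_e$ is odd for some $z\in L$.
\item Every atom is a circuit, and a dumbbell supports an atom if and only if it is induced.
\item We have $|\ell(z)|\le2$ for all $\ell\in\cL$ and all atoms $z$. Equality holds for some $\ell$ and $z$ if and only if $G$ has an exposed dumbbell.
\item If $G$ has no exposed dumbbell, then $\cL$ satisfies {\rm(A3)}.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The edges on which $z\in L$ is odd form a graph with even degrees, so each of them lies on a cycle. Conversely, let $e$ lie on a cycle. If the cycle is odd, extend it by walking along the handle, around one cycle of the dumbbell, and back. In either case we have an even closed walk using $e$ an odd number of times. The alternating sum of its edges is the required vector.

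(2) By Lemma~\ref{flats}, the atoms are the generators of the lattices $L_H$ with $H$ induced and $\nu(H)=1$. These are circuits. A dumbbell has $\nu=1$, and adding a chord raises $\nu$.

(3) The bound follows from \eqref{ae}. If $|\ell_v(z)|=2$, then $z$ has nonzero entries at $v$ and all of them are $\pm2$. So $v$ is an inner vertex of the handle of an induced dumbbell, and $a_e=\pm1$ for a handle edge $e$ at $v$. Since $\ell_v$ is surjective, (1) shows that the dumbbell is exposed. Conversely, for an exposed dumbbell with circuit $z$, the integer $a_e$ is odd by (1), and $a_e\ell_v(z)=\pm2$.

(4) By Lemma~\ref{flats}, $\{0\}$ is a flat, so $\cL$ spans the dual space. Take any basis contained in $\cL$. By (3), its dual basis consists of atoms. Hence a point at which all forms of the basis are integers belongs to $L$.
\end{proof}

\section{A cellular resolution}

This section does not use the graph. Let $A$ be any matrix over $\NN$ with nonzero columns indexed by $E$. Let $L$ be its integer kernel, of rank $p$, and let $I_A\subseteq S$ be its toric ideal. Let $\cL=-\cL$ be a finite set of nonzero forms $L\to\ZZ$ satisfying (A1), (A2) and (A3).

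By (A3), the closure of each cell is a polytope with vertices in $L$, and each point of $L$ is a cell. For a cell $Q$ define $m(Q)\in\ZZ^E$ by
\[
m(Q)_e=\max\{z_e\mid z\in\overline Q\}.
\]
Then $m(Q+z)=m(Q)+z$ for $z\in L$, so $Am(Q)$ depends only on the $L$-orbit $[Q]$. Orient the cells invariantly under $L$, giving all $p$-cells the same orientation. Let $\FF_i$ be the free $S$-module on the orbits of $i$-cells, with $[Q]$ in degree $Am(Q)$. As in \cite{BS,BPS}, we obtain a complex $\FF$ by setting
\[
\partial[Q]=\sum_{Q'\text{ a facet of }Q}\varepsilon(Q,Q')\,t^{m(Q)-m(Q')}\,[Q'],
\]
where $\varepsilon(Q,Q')$ is the incidence sign.

\subsection{Technical lemmas}
For $J\subseteq E$, let $\Delta_J$ be the simplex of nonnegative vectors supported in $J$ with sum $1$. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} says that closed sets $K_e\subseteq\Delta_J$, $e\in J$, have a common point if $\Delta_{J'}\subseteq\bigcup_{e\in J'}K_e$ for all nonempty $J'\subseteq J$.

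\begin{Lemma}\label{kkm}
Let $Q$ be a cell and $\emptyset\ne J\subseteq E$. Let $u\neq0$ be a vector parallel to $Q$ with $u_e\ge0$ for all $e\in J$. Then $Q$ has a facet $Q'$ whose outer normal is positive on $u$ and which satisfies $m(Q')_e=m(Q)_e$ for all $e\in J$.
\end{Lemma}

\begin{proof}
For a vertex $a$ of $\overline Q$, put $J_a=\{e\in J\mid a_e<m(Q)_e\}$. Since $a\in L$, the set $C=\RR_{>0}(Q-a)$ is a cone, and $J_a\subseteq Z(C)$. By (A2) there is $q_a\in Q$ with $(q_a-a)_e>0$ for all $e\in J_a$. Choose a linear form $w$ with $w(u)>0$, so small that
\[
|w(q_a-a)|<(q_a-a)_e\qquad\text{for all vertices $a$ and all }e\in J_a .
\]
For $\lambda\in\Delta_J$ let $f_\lambda(z)=\lambda\cdot z+w(z)$. If $\supp(\lambda)\subseteq J_a$, then $f_\lambda(q_a)>f_\lambda(a)$. So a vertex $a$ maximizing $f_\lambda$ on $\overline Q$ satisfies $a_e=m(Q)_e$ for some $e\in\supp(\lambda)$.

Let $K_e$ be the closed set of those $\lambda\in\Delta_J$ for which $f_\lambda$ attains its maximum on $\overline Q$ at some vertex $a$ with $a_e=m(Q)_e$. We have just checked the hypothesis of the Knaster--Kuratowski--Mazurkiewicz lemma, so some $\lambda$ lies in all $K_e$. Let $P$ be the face of $\overline Q$ on which this $f_\lambda$ is maximal. For each $e\in J$, the value $m(Q)_e$ is attained on $P$. On the direction space of $Q$, the form $f_\lambda$ is a nonnegative combination of the outer normals of the facets containing $P$. As $f_\lambda(u)>0$, one of these normals is positive on $u$.
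\end{proof}

For $c\in(\RR\cup\{-\infty\})^E$, let $U_c$ be the union of the cells $Q$ with $m(Q)\ge c$. It is open, because $m(Q')\le m(Q)$ when $Q'$ is a face of $Q$. The intersection of two such sets is again one. By (A1), each half-space $\{\ell>k\}$ with $\ell\in\cL$ and $k\in\ZZ$ is of this form, being the union of the cells on whose closure $\max\ell\ge k+1$. An \emph{affine flat} is $\RR L$ or a nonempty intersection of hyperplanes $\{\ell=k\}$.

\begin{Lemma}\label{acyclic}
For every $c$ and every affine flat $F$, the set $U=U_c\cap F$ is empty or has vanishing reduced homology.
\end{Lemma}

\begin{proof}
We use induction on $n=\dim F$, the case $n=0$ being trivial. Let $n\ge1$ and $U\neq\emptyset$. Call an affine flat of dimension $n-1$ contained in $F$ a \emph{wall}.

\smallskip
\noindent\textbf{Step 1.} \emph{$H_i(U)=0$ for $i>0$.}

Every cycle is compact, so after intersecting with half-spaces $\{\ell>k\}$ we may assume that $U$ is bounded. We use induction on the number of walls meeting $U$. If there are none, $U$ is a disjoint union of open $n$-cells. Otherwise a wall meets $U$ in a set $U^0$ and cuts the rest into two parts $U^+$ and $U^-$. These have the same form as $U$ and meet fewer walls. The set $U^0$ is acyclic by induction on $n$, and has a collar $U^0\times(-1,1)$ in $U$. The Mayer--Vietoris sequence gives $H_i(U)\cong H_i(U^+)\oplus H_i(U^-)=0$ for $i>0$.

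\smallskip
It remains to show that $U$ is connected. We use induction on the size of $J=\{e\mid c_e>-\infty\}$. If $J=\emptyset$, then $U=F$.

\smallskip
\noindent\textbf{Step 2.} \emph{The case $1\le|J|\le n$.}

Choose a nonzero $u\in L$, parallel to $F$, on which $|J|-1$ of the coordinates indexed by $J$ vanish. After a change of sign, $u_e\ge0$ for all $e\in J$. Hence $U+u\subseteq U$. Let $\cL_u=\{\ell\in\cL\mid\ell(u)>0\}$, which is nonempty by (A3).

Let $U'$ be a component of $U$, and let $Q\subseteq U'$ be an $n$-cell. The facet $Q'$ given by Lemma~\ref{kkm} lies in $U'$, and so does the $n$-cell of $F$ on its other side. In passing from $Q$ to that cell, none of the integers $\lfloor\ell\rfloor$ with $\ell\in\cL_u$ decreases, and at least one increases. Repeating this step, we find that some $\ell\in\cL_u$ is unbounded above on $U'$.

For a large integer $k$, both $U'$ and $U'+u$ therefore meet $U\cap\{\ell=k\}$. This set is connected by induction on $n$, so $U'+u\subseteq U'$. Consequently \emph{every} form in $\cL_u$ is unbounded above on every component of $U$. Fix one such form $\ell$. Any two components meet the connected set $U\cap\{\ell=k\}$ for large $k$, and hence they coincide.

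\smallskip
\noindent\textbf{Step 3.} \emph{The case $|J|>n$.}

We argue as in the topological Helly theorem. Write $U=\bigcap_{e\in J}U^e$, where $U^e$ is the union of the cells $Q\subseteq F$ with $m(Q)_e\ge c_e$. Every intersection of fewer than $|J|$ of these open sets is acyclic, by Step 1 and induction on $|J|$. The Mayer--Vietoris spectral sequence gives
\[
\widetilde H_0(U)\cong\widetilde H_{|J|-1}\Big(\bigcup_{e\in J}U^e\Big).
\]
The right side vanishes, since an open subset of $\RR^n$ has no homology in degrees $\ge n$.
\end{proof}

\subsection{Exactness}

\begin{Theorem}\label{resolution}
If $\cL$ satisfies {\rm(A1)--(A3)}, then $\FF$ is the minimal free resolution of $S/I_A$. Distinct orbits of cells have distinct degrees.
\end{Theorem}

\begin{proof}
Consider $\FF^*=\Hom_S(\FF,S)$ in degree $-Ac$, where $c\in\ZZ^E$. If $t^b[Q]^*$ has this degree, then exactly one cell of the orbit $[Q]$ satisfies $m(Q)=b+c$. So this finite-dimensional complex has a basis indexed by the cells in $U_c$. It is the cellular cochain complex of the pair $(\overline{U_c},\overline{U_c}\setminus U_c)$, and computes the compactly supported cohomology of $U_c$. By Poincar\'e duality, its $i$th cohomology is $H_{p-i}(U_c)$.

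By Lemma~\ref{acyclic}, $\FF^*$ is therefore a free resolution of $M=H^p(\FF^*)$. Moreover $M_{-Ac}$ has dimension $1$ if $U_c\ne\emptyset$, and is zero otherwise. The $S$-linear map $\FF_p^*\to\KK[\ZZ A]$ given by $[Q]^*\mapsto X^{-Am(Q)}$ kills all coboundaries, since each $(p-1)$-cell is a facet of two $p$-cells, with opposite signs. It is nonzero in degree $-Ac$ whenever $U_c\neq\emptyset$. Thus $M$ embeds in $\KK[\ZZ A]$, and $I_AM=0$.

As $I_A$ has height $p$, it follows that $\Ext^i_S(M,S)=0$ for $i<p$. Hence $\FF=\FF^{**}$ is acyclic, and $H_0(\FF)=\Ext^p_S(M,S)$ is annihilated by $I_A$. On the other hand, $H_0(\FF)=S/I$, where $I\subseteq I_A$ is generated by the binomials of the $1$-cells. So $I=I_A$.

By (A1), the vector $m(Q)$ determines the maximum and the minimum of each $\ell\in\cL$ on $\overline Q$, and hence determines $Q$. In particular $m(Q')\neq m(Q)$ for every facet $Q'$ of $Q$, so $\FF$ is minimal. Also, if two cells have the same degree, then their vectors $m$ differ by an element of $L$, so the cells lie in one orbit.
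\end{proof}

\section{Top-determined graphs}

We return to the graph $G$ and the forms $\pm\ell_v$ of its thin vertices.

\begin{Proposition}\label{sufficient}
If $G$ has no covered barrier and no exposed dumbbell, then $G$ is top-determined.
\end{Proposition}

\begin{proof}
By Lemmas~\ref{A2} and~\ref{A3}, Theorem~\ref{resolution} applies. Let $\beta_{i,h}(\KK[G])\ne0$. Then $h=Am(Q)$ for an $i$-cell $Q$. Its direction space $F$ equals $\RR L_{G\setminus W}$ for some set $W$ of thin vertices. For any vertex $v$ we have $h(v)=\sum_{e\ni v}m(Q)_e$, while $\sum_{e\ni v}z_e=0$ on $Q$. Thus $h(v)=0$ exactly when all coordinates at $v$ are constant on $Q$, that is, when $F\subseteq\RR L_{G\setminus v}$. Therefore
\[
F\subseteq\RR L_{G[\supp(h)]}\subseteq\RR L_{G\setminus W}=F,
\]
and $i=\nu(G[\supp(h)])$. With Lemma~\ref{induced}, this gives $\pdim\KK[H]\le\nu(H)$ for every induced subgraph $H$. The reverse inequality always holds, and \eqref{td} follows.
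\end{proof}

For the converse, note that induced subgraphs of a top-determined graph are top-determined, by Lemma~\ref{induced}.

\begin{Lemma}\label{CM}
If $G$ is top-determined, then $\pdim\KK[H]=\nu(H)$ for every induced subgraph $H$.
\end{Lemma}

\begin{proof}
Let $H$ be a minimal counterexample and put $n=\nu(H)$. Since $\pdim\KK[H]>n$, there is $h$ with $\beta_{n,h}(\KK[H])\neq0$. The graph $H'=G[\supp(h)]$ satisfies $\pdim\KK[H']=n$. So $H'\ne H$, and $\nu(H')=n$ by minimality. Then $L_{H'}=L_H$, so $I_H$ is generated by $I_{H'}$ and $\pdim\KK[H]=n$, a contradiction.
\end{proof}

\begin{Proposition}\label{secondtop}
Suppose that $\KK[G]$ is Cohen--Macaulay of projective dimension $p$ and that $G$ has a covered barrier. Then there is $h$ such that $\beta_{p-1,h}(\KK[G])\neq0$ and $\nu(G[\supp(h)])\ne p-1$.
\end{Proposition}

\begin{proof}
Let $\Omega=\{b\in\ZZ^E\mid X^{Ab}\in\omega\}$. This set is closed upwards. As $\omega$ is finitely generated, $\sum_eb_e$ is bounded below on $\Omega$, so only finitely many elements of $\Omega$ lie below any given vector. By Lemma~\ref{canonical}, $\Omega$ contains $b$ if $Ab$ is in the relative interior of the edge cone, and does not contain $b$ if $Ab\in\ZZ A_\Phi$ for some facet $\Phi$. Lemma~\ref{barrier} now shows that $\one-\chi_Z\in\Omega$ if and only if $Z$ contains no barrier.

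By Lemma~\ref{A2} there is a chamber $C$ such that $Z(C)$ contains a barrier. The vectors $\one-\chi_{z^+}$ with $z\in C$ belong to $\Omega$, but their componentwise minimum $\one-\chi_{Z(C)}$ does not. All of them lie below $\bar c=\one-\chi_{Z_0(C)}$. Hence $\bar c$ lies above at least two minimal elements of $\Omega$. Choose $c\le\bar c$ minimal with this property.

The complex $\Gamma_c(\omega)$ is the union of the simplices $\supp(c-b)$, where $b\le c$ is a minimal element of $\Omega$. These simplices are nonempty. They are pairwise disjoint, since a common vertex $e$ of two of them would allow us to replace $c$ by $c-\chi_{\{e\}}$. So $\Gamma_c(\omega)$ is disconnected. By \eqref{koszul} and Lemma~\ref{canonical},
\[
\beta_{p-1,h}(\KK[G])\neq0\qquad\text{for}\quad h=A(\one-c)\ge A\chi_{Z_0(C)}.
\]

By \eqref{ae}, every thin vertex lies on an edge of $Z_0(C)$, and hence belongs to $H=G[\supp(h)]$. Now $L_H$ is the intersection of the lattices $L_{G\setminus v}$ with $v\notin V(H)$. If it had rank $p-1$, so would one of these lattices, and the corresponding vertex would be thin. Thus $\nu(H)\neq p-1$.
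\end{proof}

The next proof ends with a syzygy quadrangle in the sense of Peeva and Sturmfels \cite{PS}.

\begin{Proposition}\label{necessary}
A top-determined graph has no covered barrier and no exposed dumbbell.
\end{Proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{CM} and Proposition~\ref{secondtop}. Suppose that $G$ has an exposed dumbbell. By Lemma~\ref{A3}, some $\ell\in\cL$ takes the value $2$ on an atom. The exponent vectors of the minimal binomial generators of $I_G$ generate $L$. By \eqref{td} and Lemmas~\ref{CM} and~\ref{flats}, each of them lies on a one-dimensional flat. Since $\ell$ is surjective, it is odd on some atom, and so it takes the value $1$ on an atom.

The one-dimensional flats not contained in $\ker\ell$ are the common kernels of the sets $\mathcal B\subseteq\cL\setminus\{\ell\}$ for which $\mathcal B\cup\{\ell\}$ is a basis of the dual space. One can pass between any two such sets by exchanging one form at a time. The lines before and after an exchange coincide or span a two-dimensional flat. Hence some two-dimensional flat $F$ contains an atom $u$ with $\ell(u)=2$ and an atom on which $\ell$ equals $1$.

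Extend $u$ to a basis $u,a$ of $L\cap F$. Then $\ell(a)$ is odd, and after adding a multiple of $u$ we may assume that $\ell(a)=1$. Put $b=u-a$. Choose $\ell'\in\cL$ vanishing on $u$ with $\ell'(a)>0$. Then
\[
\ell(ra+sb)=r+s,\qquad \ell'(ra+sb)=(r-s)\,\ell'(a).
\]
Let $c$ be the componentwise maximum of the four points $0,a,b,u$. Suppose that $z\in L$ and $z\le c$. By (A1), the value of any form in $\cL$ at $z$ is at most its maximum on the four points. Hence $z\in F$, and $z=ra+sb$ with integers satisfying $0\le r+s\le2$ and $|r-s|\le1$. So $z$ is one of the four points.

Thus $\Gamma_c(\KK[G])$ is the union of the four simplices $\supp(c-z)$ with $z\in\{0,a,b,u\}$. They have no common vertex, by the definition of $c$. Each of the four points is the unique maximizer among them of one of $\pm\ell,\pm\ell'$, so by (A1) any three of the simplices have a common vertex. By the nerve theorem, $\Gamma_c(\KK[G])$ is homotopy equivalent to a $2$-sphere, and $\beta_{3,Ac}(\KK[G])\ne0$. But $F=\RR L_H$ for an induced subgraph $H$ with $\nu(H)=2$, and $\supp(Ac)\subseteq V(H)$. This contradicts Lemmas~\ref{induced} and~\ref{CM}.
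\end{proof}

We arrive at our main result.

\begin{Theorem}\label{main}
A simple graph $G$ is top-determined if and only if it has no covered barrier and no exposed dumbbell. In particular, the property does not depend on $\KK$.

If $G$ satisfies the odd cycle condition and $p=\pdim\KK[G]$, then the following are equivalent:
\begin{enumerate}
\item $G$ is top-determined;
\item the implication \eqref{td} holds for $i=p-1$;
\item $G$ has no covered barrier.
\end{enumerate}
\end{Theorem}

\begin{proof}
The first assertion is Propositions~\ref{sufficient} and~\ref{necessary}. Assume the odd cycle condition. Clearly (1) implies (2). The edge rings of all induced subgraphs are normal, hence Cohen--Macaulay by Hochster's theorem \cite[Theorem 6.3.5]{BH}. So (2) implies (3) by Proposition~\ref{secondtop}. The handle of an induced dumbbell is a single edge, so no dumbbell is exposed and (3) implies (1).
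\end{proof}

In the terminology of \cite[Section 3]{WL1}, a top-Betti graph with the odd cycle condition is thus top-determined exactly when it is not a proper second-Betti graph.

\begin{Corollary}\label{bip}
A bipartite graph $G$ is top-determined if and only if, for every barrier $D$, there is a set $W$ of thin vertices such that $G-D$ and $G\setminus W$ have the same cycles.
\end{Corollary}

\begin{proof}
The condition says that $\RR L_{G-D}$ is a flat for every barrier $D$. It is necessary by Theorem~\ref{main} and Lemma~\ref{flats}.

Assume the condition, and suppose that $Z(C)$ contains a barrier for some chamber $C$. Write $Z_0=Z_0(C)$. Among the sets $\supp(\lambda)\setminus Z_0$, where $\lambda$ is a positive relation supported in $Z(C)$, choose a minimal one $J$. Then $|J|\ge2$, for otherwise some point of $C$ would be positive on $J\cup Z_0$. Since $A$ is totally unimodular, every positive relation is a positive combination of positive relations with entries $0$ and $1$. By the choice of $J$, every positive relation supported in $J\cup Z_0$ is therefore constant on $J$.

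Let $\lambda$ be such a relation with the largest possible support $J\cup B$, where $B\subseteq Z_0$. By strict complementarity in linear programming, some $z\in\RR L$ vanishes on $J\cup B$ and is positive on $Z_0\setminus B$. The space $F=\RR L_{G-(J\cup B)}$ is a flat, as $J\cup B$ is a union of barriers. Each $\ell_v$ is proportional to a coordinate indexed by $Z_0$. If $\ell_v$ vanishes on $F$, then this index lies in $B$, because $z\in F$. So $F$ is cut out by the coordinates in $B$ alone. Hence, for $e\in J$, some vector orthogonal to $L$ is supported in $B\cup\{e\}$ and is nonzero at $e$. Adding a small multiple of it to $\lambda$ gives a positive relation that is not constant on $J$, a contradiction. Now apply Lemma~\ref{A2} and Theorem~\ref{main}.
\end{proof}

\section{Betti numbers of top-determined graphs}

A graph is \emph{top-Betti} if deleting any vertex lowers the projective dimension of its edge ring \cite[Section 3]{WL1}. Let $\mathcal P(G)$ be the set of top-Betti induced subgraphs of $G$, including the empty graph, ordered by inclusion. Let $\mu$ be its M\"obius function. The count of cells in part (3) below is the standard one for a unimodular arrangement on a torus; compare \cite{NPS}.

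\begin{Theorem}\label{betti}
Let $G$ be a top-determined graph.
\begin{enumerate}
\item $\KK[G]$ is Cohen--Macaulay, and $\FF$ is its minimal free resolution.
\item For all $i$ and $h$,
\[
\beta_{i,h}(\KK[G])=\begin{cases}1,&\text{if $h=Am(Q)$ for some $i$-dimensional cell $Q$},\\0,&\text{otherwise.}\end{cases}
\]
\item For all $i$,
\[
\beta_i(\KK[G])=(-1)^i\sum_{H\in\mathcal P(G),\ \nu(H)=i}\mu(\emptyset,H).
\]
These numbers depend only on the matroid of the forms $\ell_v$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Parts (1) and (2) follow from Theorems~\ref{main} and~\ref{resolution}, with Lemmas~\ref{A2}, \ref{A3} and~\ref{CM}.

For a flat $F$ there is a smallest induced subgraph $H$ with $\RR L_H=F$. Its vertices are those $v$ with $F\not\subseteq\RR L_{G\setminus v}$. By Lemmas~\ref{flats} and~\ref{CM}, the graphs that arise are exactly the members of $\mathcal P(G)$. So $H\mapsto\RR L_H$ is an isomorphism from $\mathcal P(G)$ onto the poset of flats. Let $n(F)$ be the number of orbits of cells with direction space $F$. Every cell has a vertex in $L$, so the orbits whose direction space lies in $F$ are the cells of the torus $F/(L\cap F)$. Its Euler characteristic is
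\[
\sum_{F'\subseteq F}(-1)^{\dim F'}n(F')=\begin{cases}1,&\text{if }F=0,\\0,&\text{otherwise.}\end{cases}
\]
This is the recursion defining the M\"obius function. Hence $(-1)^{\nu(H)}n(\RR L_H)=\mu(\emptyset,H)$ for $H\in\mathcal P(G)$, which proves (3).
\end{proof}

\subsection{Initial ideals}
Call an edge $e$ \emph{loose} if the coordinate $z\mapsto z_e$ on $L$ is neither zero nor a multiple of some $\ell_v$. Both ends of a loose edge have degree at least $3$. On any cone, the coordinates of the other edges have constant sign.

\begin{Corollary}\label{initial}
\begin{enumerate}
\item A graph with at most one loose edge has no covered barrier.
\item If $G$ is top-determined and has at most two loose edges, then some monomial initial ideal of $I_G$ has the same multigraded Betti numbers as $I_G$.
\item If $G$ satisfies the odd cycle condition and has at most one loose edge, then $G$ is top-determined, and the initial ideal in {\rm(2)} can be chosen squarefree.
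\end{enumerate}
\end{Corollary}

\begin{proof}
(1) At most one coordinate changes sign on any cone, so (A2) holds.

(2) We may assume that $L\neq0$. Choose edges $e_1,e_2$, possibly equal, that include all loose edges. Choose a form $w'\colon L\to\ZZ$ that vanishes on no atom, and for each cone $C$ a point $z^C$ as in (A2). Put $w(z)=n^2z_{e_1}+nz_{e_2}+w'(z)$. Take the integer $n$ so large that, on every atom and every $z^C$, the sign of $w$ is that of the first nonzero term. Write $w(z)=-\theta\cdot z$ with $\theta\in\NN^E$; this is possible because $L$ is a direct summand of $\ZZ^E$ orthogonal to $\one$.

The lattice $\{(z,w(z))\mid z\in L\}$ is the kernel of $\left(\begin{smallmatrix}A&0\\ \theta&1\end{smallmatrix}\right)$. It satisfies (A1) and (A3) with the same set $\cL$. To check (A2), let $w$ be positive somewhere on a cone $C$. If $e_1\in Z(C)$, then $w(z^C)>0$. Otherwise choose an atom $u\in\overline C$ with $w(u)>0$, which exists since $\overline C$ is generated by atoms. Then $u_{e_1}=0$ and $u_{e_2}\ge0$. For large $r$, the point $z^C+ru\in C$ is positive on $Z(C)$ and has $w>0$.

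So Theorem~\ref{resolution} applies to the toric ideal $\widetilde I\subseteq S[s]$ of this lattice, which is the $\theta$-homogenization of $I_G$. It shows that $\widetilde I$ is generated by the binomials of the atoms and has the same total Betti numbers as $I_G$. Setting the nonzerodivisor $s$ equal to zero gives $\ini_\theta(I_G)$, again with the same total Betti numbers. This ideal is generated by the monomials
\[
\prod_{u_e<0}t_e^{-u_e},\qquad u\text{ an atom with }w(u)>0 .
\]
It is therefore the initial ideal for any monomial order refining $\theta$. Multigraded Betti numbers cannot decrease on passing to an initial ideal, so they agree as well.

(3) The graph is top-determined by (1) and Theorem~\ref{main}. By the odd cycle condition, at most one edge lies on the handle of a dumbbell and on no cycle. If there is such an edge, take it as $e_1$; otherwise take $e_1=e_2$. Let $e_2$ be the loose edge, if there is one.

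An atom $u$ with an entry $\pm2$ is supported on an induced dumbbell, whose handle is a single edge $e$. If $e$ is not loose, then its coordinate is $\pm2\ell_v$ for some thin $v$ by Lemma~\ref{A3}(3), and so $e=e_1$ by Lemma~\ref{A3}(1). If $e=e_2\neq e_1$, then $u_{e_1}=0$, since $e_1$ lies on no cycle. In all cases $w(u)$ has the sign of $u_e$. Hence the monomials above are squarefree.
\end{proof}

We do not know whether the bound on the number of loose edges in (2) can be dropped under the odd cycle condition.

\subsection{Examples}

\begin{Example}
A multi-path graph, or a compact graph of type 1 or 2, has at most one edge whose ends both have degree at least $3$. So Corollary~\ref{initial}(3) applies to it.

The two-ear graph $\mathbf G_m$ consists of triangles $v_1x_1x_2$ and $v_2y_1y_2$, the edge $x_1y_1$, and paths $v_1u_jv_2$ for $1\le j\le m-1$. Let $m\ge2$, and put $\alpha_j=z_{v_1u_j}$, $\xi=z_{v_1x_2}$ and $\eta=z_{v_2y_2}$. Solving $Az=0$ gives
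\[
\eta=\xi+\alpha_1+\dots+\alpha_{m-1},\qquad z_{v_1x_1}=-\eta,\qquad z_{v_2y_1}=-\xi,\qquad z_{x_1y_1}=\xi+\eta .
\]
So $x_1y_1$ is the only loose edge. The arrangement consists of $m+1$ hyperplanes in general position in $\RR^m$. For $i\ge1$ it has $\binom{m+1}{i+1}$ flats of dimension $i$, each with $|\mu|=i$. Theorem~\ref{betti} gives $\beta_i=i\binom{m+1}{i+1}$, in agreement with \cite[Section 4]{WL1}.
\end{Example}

\begin{Example}
A compact graph of type 3 is a triangle $uvw$ with at least one odd cycle attached at each vertex. Each attached cycle, together with the triangle, supports a circuit. For every cycle at $u$, sign this circuit so that the two edges of the cycle at $u$ are positive. Add one such circuit for a cycle at $v$, positive on $uv$, and one for a cycle at $w$, positive on $uw$. Two of these circuits share only edges of the triangle, and $u,v,w$ are not thin. So the circuits are compatible, and the barrier of all edges at $u$ is covered.
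\end{Example}

\begin{Example}
Let $G$ be a bipartite graph obtained from the triangular prism by subdividing each of the six triangle edges at least once. Call the other three edges \emph{rungs}. The thin vertices are the subdivision vertices, and all three rungs are loose.

If the ends of the rungs on one triangle all have the same color, then the rungs form a barrier $D$. Every thin vertex lies on a cycle of $G-D$, so $G$ is not top-determined by Corollary~\ref{bip}.

In all other cases $G$ is top-determined. Indeed, given a barrier $D$, let $Y$ be the union of the cycles of $G-D$, and let $W$ be the set of thin vertices outside $Y$. A cycle of $G\setminus W$ not contained in $Y$ would contain a rung outside $Y$ with both ends in $Y$. A barrier never meets a cycle of $G$ in exactly one edge, so $Y$ would be disconnected. Then $Y$ would consist of the two subdivided triangles, and $D$ would consist of rungs. This is impossible, as the only relation among the three rung coordinates has mixed signs.

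Contracting the rungs identifies the flats with the unions of cycles in a triangle with doubled edges. Theorem~\ref{betti} then gives the total Betti numbers $1,11,27,24,7$.
\end{Example}

\begin{Example}
Join each of $k\ge2$ disjoint triangles by one edge to a new vertex. There are no loose edges, and no edge of a handle lies on a cycle. So this graph is top-determined, although its edge ring is not normal.

In contrast, attach triangles at two nonadjacent vertices of a $5$-cycle. Again there are no loose edges, and hence no covered barriers. But the triangles and the path of length $2$ between them form an exposed dumbbell. Thus neither configuration can be omitted from Theorem~\ref{main}.
\end{Example}

\end{document}
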